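\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Isc}{\mathcal{I}_{\mathrm{SC}}}
\newcommand{\Iofdm}{\mathcal{I}_{\mathrm{OFDM}}}
\newcommand{\Isl}{I_{\mathrm{SL}}}
\newcommand{\SNR}{\mathsf{SNR}_{\mathrm{DFE}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\pmse}{\mathrm{pmse}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Single Carrier Modulation Achieves at Least the Rate of OFDM for Every I.I.D. Input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every linear ISI channel with additive Gaussian noise, and for every i.i.d.\ input of finite power, the achievable rate of single-carrier modulation is at least that of OFDM. This confirms a conjecture of Franceschini, Pighi, Ferrari and Raheli. We give an explicit lower bound on the gain and determine all cases of equality: for a non-Gaussian input, the rates agree only on flat channels. Carmon, Shamai and Weissman obtained such a comparison up to an additive constant, with the Shamai-Laroia approximation in place of the single-carrier rate. Answering their question, we show that there is no finite-alphabet input for which this approximation is a lower bound on all channels. For square QAM it fails at low SNR on every channel that is not flat. It does become a valid bound for square QAM after an SNR back-off of less than 2~dB.
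\end{abstract}

\section{Introduction}

A link that suffers from intersymbol interference (ISI) can be operated in two standard ways. In single-carrier (SC) modulation the data symbols enter the channel directly, and the receiver has to resolve their overlap. In orthogonal frequency-division multiplexing (OFDM) each symbol is placed on its own eigenvector of the channel, so that no overlap occurs.

With Gaussian symbols the two methods achieve the same rate \cite{hirt}. With a fixed constellation they generally do not, and the comparison is difficult because the SC rate has no known closed form. On the basis of numerical experiments with QAM inputs, Franceschini, Pighi, Ferrari and Raheli \cite{fpfr} conjectured that SC modulation is always the better of the two.

The main progress on this question is due to Carmon, Shamai and Weissman \cite{csw}. They replaced the SC rate $\Isc$ by the Shamai-Laroia approximation $\Isl$ \cite{sl}, and proved that for every finite-alphabet input $x$,
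\begin{equation}
\Iofdm\le\Isl+\Delta_x ,\label{eq:csw}
\end{equation}
where $\Delta_x\ge0$ does not depend on the channel. They showed that $\Delta_x=0$ for BPSK and QPSK, and found numerically that $\Delta_x>0$ for square QAM of orders 64 through 4096. The constant cannot be reduced. Related observations were made independently in \cite{dpp}. To deduce the conjecture from (\ref{eq:csw}) one needs both $\Delta_x=0$ and $\Isc\ge\Isl$. Whether the latter always holds for some specific input was left open in \cite{csw}.

In this paper we compare the true rates. We prove that $\Iofdm\le\Isc$ for every channel and every input, with no additive constant and no condition on the SNR or the alphabet. We also bound the gain from below and find all cases of equality. More generally, OFDM has the lowest rate among all orthonormal waveforms. We then show that the route through $\Isl$ cannot be completed, since $\Isc\ge\Isl$ fails for every finite-alphabet input. Finally, we prove a corrected version of that inequality.

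Our main argument builds up the channel by raising a ceiling $t$ on its squared frequency response. At each stage, the frequencies that are still growing have SNR $t$ and all others have less. Estimation is therefore at least as hard as in a flat channel with SNR $t$, and by the I-MMSE relation \cite{gsv} information accumulates at least as fast as in OFDM.

Several earlier works are close to ours. The description of a linear Gaussian channel by its SNR matrix, the monotonicity of the MMSE matrix, and their connection with entropy power inequalities are developed by Reeves, Pfister and Dytso \cite{rpd}. When the SNR matrix is a multiple of a projection, the inequality in Theorem~\ref{thm:matrix} is a form of the Zamir-Feder inequality \cite{zf}. A lower bound in terms of the diagonal entries of the noise covariance, rather than its eigenvalues, appears in \cite{bkr}.

The original Shamai-Laroia conjecture concerns the rate of a decision-feedback receiver, which is at most $\Isc$. Abbe and Zheng \cite{az} used Hermite expansions to refute a strengthened form of it, and Carmon and Shamai \cite{cs} refuted the original by a low-SNR expansion. Regarding $\Isc\ge\Isl$, the paper \cite{cs} gives a Monte-Carlo counterexample with a highly skewed input and a proof at high SNR, and leaves BPSK and other symmetric inputs open. Our Theorem~\ref{thm:slfalse} carries low-SNR analysis over to $\Isc$ itself. Our corrected bound starts from the mismatched mutual information of Jeong and Moon \cite{jm}, who also exploited its convexity in the residual ISI. The step that we add is a comparison in the convex order.

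Section~\ref{sec:pre} sets up the model and states the results. Section~\ref{sec:clip} proves the comparison of the two rates, and Section~\ref{sec:sl} treats the Shamai-Laroia approximation. Section~\ref{sec:disc} discusses the size of the gain and the scope of the results, and Section~\ref{sec:conc} concludes.

\section{Preliminaries and main results}\label{sec:pre}

The channel is
\begin{equation}
y_k=\sum_{i=0}^{L-1}h_ix_{k-i}+n_k ,
\end{equation}
with complex taps $h_i$ and i.i.d.\ standard complex Gaussian noise independent of the input. We write $H(\theta)=\sum_kh_ke^{-jk\theta}$, $S(\theta)=|H(\theta)|^2$ and $\av{f}=\frac1{2\pi}\int_{-\pi}^{\pi}f(\theta)d\theta$. The channel is \emph{flat} if $S$ is constant.

The data symbols are independent copies of a complex random variable $x$ with $\E x=0$ and $\E|x|^2=1$. We call $x$ \emph{Gaussian} if its real and imaginary parts are jointly Gaussian, possibly degenerate, and \emph{proper} if $\E x^2=0$. QAM inputs are equiprobable. Logarithms are natural, $\mathsf h$ is differential entropy, and $n$, $\bv n$ and $g$ always denote independent standard complex Gaussian variables or vectors. We set $I_x(\gamma)=I(x;\sqrt\gamma x+n)$.

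\subsection{Single carrier modulation model}

In SC modulation the $x_k$ are the data symbols. The achievable rate is \cite{sl,csw}
\begin{equation}
\Isc=\lim_{N\to\infty}\frac1N I(x_1^N;y_1^N)=I(x_0;y_{-\infty}^{\infty}\mid x_{-\infty}^{-1}).\label{eq:isc}
\end{equation}
The Shamai-Laroia approximation is
\begin{equation}
\Isl=I_x(\SNR),\qquad \SNR=\exp\av{\log(1+S)}-1 ,
\end{equation}
where $\SNR$ is the output SNR of the unbiased MMSE decision-feedback equalizer.

\subsection{OFDM modulation model}

A cyclic prefix turns a block of $N\ge L$ channel uses into multiplication by a circulant matrix $\bv H_N$. The eigenvectors of $\bv H_N^*\bv H_N$ are the DFT vectors, and its eigenvalues are $S(2\pi k/N)$. OFDM sends one data symbol along each of them. As $N\to\infty$ its rate tends to
\begin{equation}
\Iofdm=\av{I_x(S)}.
\end{equation}

\subsection{MMSE estimation in a Gaussian channel}

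For $t>0$ let $\eta_t(u)=\E[x\mid\sqrt tx+n=u]$ and $\hat x=\eta_t(\sqrt tx+n)$. Define
\begin{gather}
\mmse_x(t)=\E|x-\hat x|^2,\qquad \pmse_x(t)=\E(x-\hat x)^2,\\
\nu_x(t)=\E\big|\hat x-\E[\hat x\mid x]\big|^2-t\,\mmse_x(t)^2-t\,|\pmse_x(t)|^2 .\label{eq:nu}
\end{gather}
The function $\nu_x$ measures how nonlinear the optimal scalar estimator is.

\begin{lem}\label{lem:nu}
For every $t>0$,
\begin{equation}
\E[\hat x\bar n]=\sqrt t\,\mmse_x(t),\qquad \E[\hat xn]=\sqrt t\,\pmse_x(t).\label{eq:first}
\end{equation}
Moreover $0\le\nu_x(t)\le1$, and $\nu_x(t)>0$ unless $x$ is Gaussian.
\end{lem}
\begin{IEEEproof}
Appendix~\ref{app:nu}.
\end{IEEEproof}

We use the I-MMSE relation \cite[Theorem 2]{gsv} in its complex, integrated form. For any complex random vector $\bv a$ with $\E\|\bv a\|^2<\infty$,
\begin{equation}
I(\bv a;\sqrt\gamma\bv a+\bv n)=\int_0^\gamma\E\big\|\bv a-\E[\bv a\mid\sqrt t\bv a+\bv n]\big\|^2dt .\label{eq:immse}
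\end{equation}

\subsection{Statement of results}

Our main result is the following. We write $a_+=\max(a,0)$.

\begin{thm}\label{thm:main}
For every ISI channel and every input distribution,
\begin{equation}
\Iofdm\le\Isc-\Gamma,\qquad
\Gamma=\int_0^\infty\nu_x(t)\av{1_{\{S>t\}}}\av{(1-S/t)_+}dt\ \ge0 .\label{eq:main}
\end{equation}
The equality $\Iofdm=\Isc$ holds if and only if at least one of the following conditions is met:
\begin{enumerate}
\item The channel is flat.
\item The input is Gaussian and proper.
\item The input is Gaussian and $S(\theta)=S(-\theta)$ for all $\theta$.
\end{enumerate}
In particular, $\Iofdm<\Isc$ for every finite-alphabet input and every channel that is not flat.
\end{thm}

The comparison already holds at finite block length, and for arbitrary matrices.

\begin{thm}\label{thm:matrix}
Let $\bv x\in\mathbb C^N$ have i.i.d.\ entries distributed as $x$. Let $\bv G$ be any matrix with $N$ columns, and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $\bv G^*\bv G$. Then
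\begin{equation}
I(\bv x;\bv G\bv x+\bv n)\ge\sum_{k=1}^NI_x(\lambda_k).\label{eq:matrix}
\end{equation}
If $x$ is not Gaussian, equality holds if and only if $\bv G^*\bv G$ is diagonal.
\end{thm}

Next we turn to $\Isl$. Suppose that $\E e^{c|x|^2}<\infty$ for some $c>0$, as is the case for finite alphabets, and that $x$ is not a standard complex Gaussian. Set
\[
d_{pq}=\E[x^p\bar x^q]-\E[g^p\bar g^q].
\]
The Gaussian law is determined by its moments, so there is a least $m$ such that $d_{pq}\ne0$ for some $p+q=m$. Our normalization gives $m\ge2$.

\begin{thm}\label{thm:slfalse}
Let $x$ be as above. Fix taps $h_i$, and let $r_k=\sum_ih_i\bar h_{i-k}$. For the channel with taps $\sqrt\epsilon\,h_i$,
\begin{equation}
\liminf_{\epsilon\to0}\frac{\Isl-\Isc}{\epsilon^m}\ \ge\ \sum_{k\ne0}\ \sum_{p+q=m}\frac{|d_{pq}|^2}{2\,p!\,q!}\,r_k^p\,\bar r_k^{\,q}.\label{eq:slfalse}
\end{equation}
Consequently, $\Isc<\Isl$ for all sufficiently small $\epsilon>0$ in each of the following cases:
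\begin{enumerate}
\item The input is any such $x$, and the taps $h_i$ are $(1,1)$.
\item The input is square QAM, including QPSK, and the channel is any channel that is not flat.
\end{enumerate}
\end{thm}

Our last theorem shows that a change of one constant repairs the approximation.

\begin{thm}\label{thm:slfixed}
Let $x$ be bounded, and let $\beta\in(0,1]$ be such that $\E f(x)\le\E f(g/\sqrt\beta)$ for every convex $f:\mathbb C\to\mathbb R$. Then for every ISI channel,
\begin{equation}
\Isc\ge I_x\big(\exp\av{\log(\beta+S)}-\beta\big)\ge I_x(\beta\,\SNR).\label{eq:slfixed}
\end{equation}
For square $M^2$-QAM one may take $\beta=\frac{8}{3\pi}(1-M^{-2})$.
\end{thm}

The back-off $1/\beta$ is about 1.96~dB for QPSK, 0.99~dB for 16-QAM and 0.78~dB for 64-QAM. The first bound in (\ref{eq:slfixed}) is nondecreasing in $\beta$. It reduces to the Shamai-Ozarow-Wyner bound $I_x(\exp\av{\log S})$ \cite{sow} at $\beta=0$, and would be $\Isl$ at $\beta=1$.

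With real taps, a square QAM system consists of two independent real PAM systems. Theorems~\ref{thm:slfalse} and~\ref{thm:slfixed} therefore also cover PAM on the real ISI channel, and in particular the classical BPSK setting.

\subsection{A note on linear precoding}

Let $\bv U$ be any unitary matrix, and apply Theorem~\ref{thm:matrix} to $\bv G=\bv H_N\bv U$. The right side of (\ref{eq:matrix}) is the OFDM rate for the block, whatever $\bv U$ is. Thus every orthonormal waveform, such as DFT-spread OFDM, achieves at least the OFDM rate on a time-invariant channel.

Power allocation does not change this conclusion. Suppose OFDM gives power $P_k$ to subcarrier $k$. Let the SC transmitter use the circulant precoder $\bv C$ with frequency response $\sqrt{P_k}$, which consumes the same total power. Theorem~\ref{thm:matrix} with $\bv G=\bv H_N\bv C$ shows that SC again does at least as well.

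\section{Mutual information under a ceiling on the SNR}\label{sec:clip}

\subsection{The SNR matrix}

For the observation $\bv y=\bv G\bv x+\bv n$, the statistic $\bv G^*\bv y$ is sufficient. Its joint law with $\bv x$ depends on $\bv G$ only through the \emph{SNR matrix} $\bv R=\bv G^*\bv G$. The same is then true of the estimation errors and of the mutual information, which we denote by $\mathcal I(\bv R)$. Observations with independent noises add their SNR matrices.

\begin{lem}\label{lem:circ}
$\Isc=\lim_{N\to\infty}\frac1N\mathcal I(\bv H_N^*\bv H_N)=\mathsf h(y_0\mid y_{-\infty}^{-1})-\log(\pi e)$.
\end{lem}
\begin{IEEEproof}
The outputs $y_L^N$ are the same in the ISI channel and in the circulant channel, and
\[
I(x_1^N;y_L^N)=\mathsf h(y_L^N)-(N-L+1)\log(\pi e).
\]
In either channel the remaining outputs contribute
\[
0\le I(x_1^N;y_1^{L-1}\mid y_L^N)\le\mathsf h(y_1^{L-1})-\mathsf h(n_1^{L-1})\le(L-1)\log(1+\av S).
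\]
Divide by $N$, and use the stationarity of the ISI output.
\end{IEEEproof}

\subsection{An identity for the gain}

Let $\bv R=\sum_k\lambda_k\bv w_k\bv w_k^*$ with orthonormal $\bv w_k$. For $t>0$ define
\begin{equation}
\bv R_t=\sum_k\min(\lambda_k,t)\bv w_k\bv w_k^*,\qquad
\bv P_t=\sum_{k:\lambda_k>t}\bv w_k\bv w_k^*,\qquad \bv A_t=\bv R_t/t .
\end{equation}
Then $0\preceq\bv A_t\preceq\bv I$ and $\bv P_t\bv A_t=\bv P_t$. With $\bv n'$ an independent copy of $\bv n$, put
\begin{equation}
\bv u_t=\sqrt t\,\bv x+\bv n,\qquad \bv v_t=\bv A_t^{1/2}\bv u_t+(\bv I-\bv A_t)^{1/2}\bv n' .
\end{equation}
Thus $\bv v_t=\bv R_t^{1/2}\bv x+\tilde{\bv n}$, where $\tilde{\bv n}=\bv A_t^{1/2}\bv n+(\bv I-\bv A_t)^{1/2}\bv n'$ is standard Gaussian. So $\bv v_t$ has SNR matrix $\bv R_t$, and it is a degraded version of the flat observation $\bv u_t$. Let $\hat{\bv x}_t=\E[\bv x\mid\bv u_t]$. Since the inputs are independent, its entries are $\eta_t(\sqrt tx_i+n_i)$.

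\begin{prop}\label{prop:identity}
With $D(t)=\E\big\|\bv P_t(\hat{\bv x}_t-\E[\hat{\bv x}_t\mid\bv v_t])\big\|^2$,
\begin{equation}
\mathcal I(\bv R)=\sum_{k=1}^NI_x(\lambda_k)+\int_0^\infty D(t)\,dt .\label{eq:identity}
\end{equation}
\end{prop}
\begin{IEEEproof}
Let $a<b$ be consecutive points of the set $\{0,\lambda_1,\dots,\lambda_N\}$. For $a<t<b$ the projection $\bv P_t=\bv P$ is constant, and $\bv R_t=\bv R_a+(t-a)\bv P$, where $\bv R_0=0$. An observation with SNR matrix $\bv R_t$ is therefore equivalent to the pair
\[
\bv y'=\bv R_a^{1/2}\bv x+\bv n',\qquad \bv y''=\sqrt{t-a}\,\bv P\bv x+\bv n''
\]
with independent noises. Use the chain rule, and apply (\ref{eq:immse}) to $\bv P\bv x$ conditionally on $\bv y'$. This gives
\[
\mathcal I(\bv R_b)-\mathcal I(\bv R_a)=\int_a^b\E\big\|\bv P_t(\bv x-\E[\bv x\mid\bv v_t])\big\|^2dt .
\]
Above the largest eigenvalue we have $\bv R_t=\bv R$ and $\bv P_t=0$. Summing over the intervals,
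\begin{equation}
\mathcal I(\bv R)=\int_0^\infty\E\big\|\bv P_t(\bv x-\E[\bv x\mid\bv v_t])\big\|^2dt .\label{eq:path}
\end{equation}

Since $\bv x\to\bv u_t\to\bv v_t$ is a Markov chain, $\E[\bv x\mid\bv v_t]=\E[\hat{\bv x}_t\mid\bv v_t]$, and $\bv x-\hat{\bv x}_t$ is orthogonal to all functions of $(\bv u_t,\bv v_t)$. The entries of $\bv x-\hat{\bv x}_t$ are independent, with mean zero and variance $\mmse_x(t)$. Hence the integrand in (\ref{eq:path}) equals
\[
\mmse_x(t)\tr\bv P_t+D(t).
\]
Finally, $\tr\bv P_t$ counts the eigenvalues above $t$, so
\[
\int_0^\infty\mmse_x(t)\tr\bv P_t\,dt=\sum_k\int_0^{\lambda_k}\mmse_x(t)\,dt=\sum_kI_x(\lambda_k).
\]
\end{IEEEproof}

Because $D(t)\ge0$, Proposition~\ref{prop:identity} and Lemma~\ref{lem:circ} already give $\Iofdm\le\Isc$. Strictness requires a lower bound on $D(t)$ that survives division by $N$.

\subsection{A single-letter bound on the gain}

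The complex Hermite polynomials $e_{pq}$, $p,q\ge0$, are defined by
\begin{equation}
\exp(sz+s'\bar z-ss')=\sum_{p,q}\frac{s^p(s')^q}{\sqrt{p!\,q!}}\,e_{pq}(z).\label{eq:gen}
\end{equation}
They form an orthonormal basis of $L^2$ of the standard complex Gaussian law \cite{ito}, with $e_{00}=1$, $e_{10}(z)=z$ and $e_{01}(z)=\bar z$. Let $z,z^\circ$ be jointly proper standard Gaussians with $\E[z\overline{z^\circ}]=\rho$. Multiplying two generating functions and taking expectations gives
\begin{equation}
\E\big[e_{pq}(z)\overline{e_{p'q'}(z^\circ)}\big]=\delta_{pp'}\delta_{qq'}\,\rho^p\bar\rho^{\,q}.\label{eq:mehler}
\end{equation}
Below, $\bar{\bv A}$ is the entrywise conjugate of $\bv A$.

\begin{prop}\label{prop:gain}
Fix $t>0$, and write $\bv P=\bv P_t$ and $\bv A=\bv A_t$. Then
\begin{equation}
D(t)\ge\nu_x(t)\sum_{i=1}^NP_{ii}(1-A_{ii})+t\,|\pmse_x(t)|^2\tr\big(\bv P(\bv I-\bar{\bv A})\big),\label{eq:gain}
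\end{equation}
and both terms on the right are nonnegative.
\end{prop}
\begin{IEEEproof}
Nonnegativity follows from Lemma~\ref{lem:nu} and $0\preceq\bv A,\bar{\bv A}\preceq\bv I$. We drop the subscript $t$.

The vector $\bv b=(\bv I-\bv A)^{1/2}\bv n-\bv A^{1/2}\bv n'$ is standard Gaussian and independent of $(\bv x,\tilde{\bv n})$, and $\bv n=\bv A^{1/2}\tilde{\bv n}+(\bv I-\bv A)^{1/2}\bv b$. Let $\bv b^\circ$ be a fresh copy of $\bv b$, and set
\[
\bv n^\circ=\bv A^{1/2}\tilde{\bv n}+(\bv I-\bv A)^{1/2}\bv b^\circ,\qquad \hat x_i^\circ=\eta_t(\sqrt tx_i+n_i^\circ).
\]
Then $\E[\bv n(\bv n^\circ)^*]=\bv A$. Given $(\bv x,\tilde{\bv n})$, the vectors $\hat{\bv x}$ and $\hat{\bv x}^\circ$ are independent and identically distributed. Since $\bv v$ is a function of $(\bv x,\tilde{\bv n})$,
\begin{equation}
D(t)\ge\E\big\|\bv P(\hat{\bv x}-\E[\hat{\bv x}\mid\bv x,\tilde{\bv n}])\big\|^2
=\tr\Big(\bv P\big(\E[\hat{\bv x}\hat{\bv x}^*]-\E[\hat{\bv x}(\hat{\bv x}^\circ)^*]\big)\Big).\label{eq:replica}
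\end{equation}

Expand $\eta_t(\sqrt tx+n)=\sum_{p,q}c_{pq}(x)e_{pq}(n)$ in $L^2$. Let $\mu_{pq}$ and $\sigma_{pq}^2$ be the mean and variance of $c_{pq}(x)$. By (\ref{eq:first}), $\mu_{10}=\sqrt t\,\mmse_x(t)$ and $\mu_{01}=\sqrt t\,\pmse_x(t)$. Since $c_{00}(x)=\E[\hat x\mid x]$, Parseval's identity turns (\ref{eq:nu}) into
\begin{equation}
\nu_x(t)=\sum_{p+q\ge1}\sigma_{pq}^2+\sum_{p+q\ge2}|\mu_{pq}|^2 .\label{eq:nuhermite}
\end{equation}
Let $\bv A^{(p,q)}$ be the matrix with entries $A_{il}^p\bar A_{il}^{\,q}$, where $0^0=1$. By (\ref{eq:mehler}) and the independence of the inputs,
\[
\E\big[\hat x_i\overline{\hat x_l^\circ}\big]=\sum_{p,q}\big(|\mu_{pq}|^2+\sigma_{pq}^2\delta_{il}\big)A^{(p,q)}_{il}.
\]
The same formula with $\bv I$ in place of $\bv A$ gives $\E[\hat x_i\overline{\hat x_l}]$. The terms with $p=q=0$ cancel, so the right side of (\ref{eq:replica}) equals
\begin{equation}
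\sum_{p+q\ge1}\Big[\sigma_{pq}^2\sum_iP_{ii}\big(1-A_{ii}^{p+q}\big)+|\mu_{pq}|^2\tr\big(\bv P(\bv I-\bv A^{(p,q)})\big)\Big].\label{eq:series}
\end{equation}

In the first part we use $1-A_{ii}^{p+q}\ge1-A_{ii}$. In the second part, the term $(1,0)$ vanishes because $\bv P\bv A=\bv P$, and the term $(0,1)$ is the last term of (\ref{eq:gain}).

For $p+q\ge2$, write $\bv A^{(p,q)}$ as an entrywise product $\bv B\circ\bv C$. Here $\bv B$ is $\bv A$ or $\bar{\bv A}$, and $\bv C$ is the entrywise product of the other $p+q-1$ factors. The Schur product theorem gives $\bv C\succeq0$, and then $(\bv I-\bv B)\circ\bv C\succeq0$. Therefore
\[
\bv A^{(p,q)}\preceq\bv I\circ\bv C=\operatorname{diag}\big(A_{ii}^{p+q-1}\big)\preceq\operatorname{diag}(A_{ii}),
\]
and so $\tr(\bv P(\bv I-\bv A^{(p,q)}))\ge\sum_iP_{ii}(1-A_{ii})$. Substituting in (\ref{eq:series}) and using (\ref{eq:nuhermite}) proves (\ref{eq:gain}).
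\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:matrix}}
\begin{IEEEproof}
The inequality follows from (\ref{eq:identity}). If $\bv R=\bv G^*\bv G$ is diagonal, the channel splits into independent scalar channels and equality holds.

Otherwise some standard basis vector, say the $i$th, has nonzero components in the eigenspaces of two eigenvalues $\lambda'<\lambda$. For $\lambda'<t<\lambda$ we then have $(\bv P_t)_{ii}>0$ and $(\bv A_t)_{ii}<1$. If $x$ is not Gaussian, Proposition~\ref{prop:gain} and Lemma~\ref{lem:nu} give $D(t)>0$ on this interval.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{IEEEproof}
Take $\bv R=\bv H_N^*\bv H_N$ and $\lambda_k=S(2\pi k/N)$. The matrices $\bv P_t$ and $\bv A_t$ are circulant, so
\[
(\bv P_t)_{ii}=\frac1N\sum_k1_{\{\lambda_k>t\}},\qquad 1-(\bv A_t)_{ii}=\frac1N\sum_l(1-\lambda_l/t)_+ .
\]
Conjugation exchanges the DFT vectors of index $k$ and $-k$. Hence
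\[
\tr\big(\bv P_t(\bv I-\bar{\bv A}_t)\big)=\sum_k1_{\{\lambda_k>t\}}(1-\lambda_{-k}/t)_+ .
\]
Define
\[
\phi(s,s')=\int_0^s(1-s'/t)_+\,\nu_x(t)\,dt,\qquad \tilde\phi(s,s')=\int_0^s(t-s')_+\,|\pmse_x(t)|^2dt .
\]
Both are continuous on $[0,\infty)^2$, because $\nu_x$ and $\pmse_x$ are bounded. Propositions~\ref{prop:identity} and~\ref{prop:gain} give
\[
\frac{\mathcal I(\bv R)}N\ge\frac1N\sum_kI_x(\lambda_k)+\frac1{N^2}\sum_{k,l}\phi(\lambda_k,\lambda_l)+\frac1N\sum_k\tilde\phi(\lambda_k,\lambda_{-k}).
\]
These are Riemann sums of continuous functions. Letting $N\to\infty$ and using Lemma~\ref{lem:circ} and Fubini's theorem,
\begin{equation}
\Isc\ge\Iofdm+\Gamma+\av{\tilde\phi\big(S(\theta),S(-\theta)\big)}.\label{eq:full}
\end{equation}
This implies (\ref{eq:main}).

If $x$ is not Gaussian and the channel is not flat, the integrand of $\Gamma$ is positive for $\min S<t<\max S$. The inequality is then strict.

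Now let $x$ be Gaussian. A common rotation of the inputs changes neither rate. We may thus assume that the real and imaginary parts of $x$ are independent, with variances $v_1$ and $v_2$. Then
\[
\pmse_x(t)=\frac{v_1}{1+2tv_1}-\frac{v_2}{1+2tv_2},
\]
which never vanishes if $x$ is improper. If in addition $S$ is not even, then $S(\theta)>S(-\theta)$ on an interval, and the last term of (\ref{eq:full}) is positive. So equality requires one of the three conditions.

Conversely, under condition 1 the matrix $\bv R$ is a multiple of $\bv I$. Under condition 2 both rates equal $\av{\log(1+S)}$. Under condition 3 the matrix $\bv R$ is real, so the real and imaginary parts decouple and
\[
\mathcal I(\bv R)=\tfrac12\log\det(\bv I+2v_1\bv R)+\tfrac12\log\det(\bv I+2v_2\bv R)=\sum_kI_x(\lambda_k).
\]
\end{IEEEproof}

\section{Results for the Shamai-Laroia approximation}\label{sec:sl}

\subsection{Proof of Theorem~\ref{thm:slfalse}}

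We bound $\Isc$ from above by an entropy that involves finitely many outputs, and expand that entropy with the following lemma.

\begin{lem}\label{lem:div}
Let $\bv z$ and $\bv z'$ be complex random vectors of the same dimension, with $\E e^{c\|\bv z\|^2}$ and $\E e^{c\|\bv z'\|^2}$ finite for some $c>0$. Let
\[
\Delta_{pq}=\E[\bv z^{\otimes p}\otimes\bar{\bv z}^{\otimes q}]-\E[(\bv z')^{\otimes p}\otimes(\bar{\bv z}')^{\otimes q}],
\]
and suppose that $\Delta_{pq}=0$ whenever $p+q<m$. Then, as $\epsilon\to0$, the relative entropy satisfies
\[
D_{\mathrm{KL}}\big(\sqrt\epsilon\,\bv z+\bv n\,\big\|\,\sqrt\epsilon\,\bv z'+\bv n\big)=\epsilon^m\sum_{p+q=m}\frac{\|\Delta_{pq}\|^2}{2\,p!\,q!}+o(\epsilon^m),
\]
where $\|\Delta_{pq}\|^2$ is the sum of the squared moduli of the entries.
\end{lem}
\begin{IEEEproof}
Appendix~\ref{app:div}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:slfalse}]
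Here $S$ refers to the unscaled taps, and $h_i=0$ outside $0\le i<L$. We may assume $L\ge2$. Let
\[
z_k=\sum_ih_{k-i}x_i,\qquad z_k'=\sum_ih_{k-i}g_i ,
\]
with i.i.d.\ standard complex Gaussian $g_i$. The channel output is $y_k=\sqrt\epsilon z_k+n_k$, and we put $y_k'=\sqrt\epsilon z_k'+n_k$. Fix $K=m(L-1)$. By Lemma~\ref{lem:circ},
\begin{equation}
\Isc\le\mathsf h(y_0\mid y_{-K}^{-1})-\log(\pi e).\label{eq:window}
\end{equation}
On a finite window $W$, the vector $y'_W$ is proper Gaussian with the same covariance as $y_W$. Thus $\mathsf h(y_W)=\mathsf h(y'_W)-D_{\mathrm{KL}}(y_W\|y'_W)$.

\emph{The divergence terms.} Expand a mixed moment of order at most $m$ of the $z_k$ in terms of the inputs. Every term factors into moments of $x$ of order below $m$, except for the terms of order $m$ in which all input indices coincide. So Lemma~\ref{lem:div} applies to $z_W$ and $z'_W$. For $p+q=m$, the entries of $\Delta_{pq}$ are $d_{pq}T_{pq}(\bv k)$, where $\bv k\in W^m$ and
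\[
T_{pq}(\bv k)=\sum_i\ \prod_{a\le p}h_{k_a-i}\prod_{a>p}\bar h_{k_a-i}.
\]
This vanishes unless all the $k_a$ are within $L-1$ of each other. Since $K\ge L-1$, enlarging $W$ from $[-K,-1]$ to $[-K,0]$ increases $\sum_{\bv k}|T_{pq}(\bv k)|^2$ by
\[
\sum_{\bv k\in\mathbb Z^m:\ \max_ak_a=0}\ \sum_{i,l}\ \prod_{a\le p}h_{k_a-i}\bar h_{k_a-l}\prod_{a>p}\bar h_{k_a-i}h_{k_a-l}.
\]
The summand is invariant under a common shift of $(\bv k,i,l)$. We may therefore replace the constraint $\max_ak_a=0$ by $i=0$, after which the sum factors as $\sum_lr_l^p\bar r_l^{\,q}$. Writing
\[
Q(r)=\sum_{p+q=m}\frac{|d_{pq}|^2}{2\,p!\,q!}\,r^p\bar r^{\,q},
\]
which is real because $|d_{pq}|=|d_{qp}|$, we obtain
\begin{equation}
\mathsf h(y_0\mid y_{-K}^{-1})=\mathsf h\big(y_0'\mid (y')_{-K}^{-1}\big)-\epsilon^m\sum_lQ(r_l)+o(\epsilon^m).\label{eq:nongauss}
\end{equation}

\emph{The Gaussian term.} For $J\ge K$ let $\bv T_J$ be the covariance matrix of $(z')_{-J}^0$, with rows indexed by $-J,\dots,0$. Then
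\[
\mathsf h\big(y_0'\mid(y')_{-J}^{-1}\big)-\log(\pi e)=-\log\big[(\bv I+\epsilon\bv T_J)^{-1}\big]_{00}.
\]
By the Kolmogorov-Szeg\H{o} prediction formula, this tends to $\av{\log(1+\epsilon S)}=\log(1+\SNR)$ as $J\to\infty$.

The matrix $\bv T_J$ is Toeplitz, has norm at most $\max S$, and vanishes more than $L-1$ places from the diagonal. So for $i\le m$ the entry $[\bv T_J^{\,i}]_{00}$ is the same for all $J\ge K$. The Neumann series shows that $[(\bv I+\epsilon\bv T_J)^{-1}]_{00}$ differs from its value at $J=K$ by $O(\epsilon^{m+1})$, uniformly in $J$. Hence
\begin{equation}
\mathsf h\big(y_0'\mid(y')_{-K}^{-1}\big)-\log(\pi e)=\log(1+\SNR)+O(\epsilon^{m+1}).\label{eq:gauss}
\end{equation}

\emph{Comparison.} We have $\SNR=\epsilon r_0+O(\epsilon^2)$, so Lemma~\ref{lem:div} in dimension one gives
\[
\Isl=\log(1+\SNR)-\epsilon^mQ(r_0)+o(\epsilon^m).
\]
Together with (\ref{eq:window}), (\ref{eq:nongauss}) and (\ref{eq:gauss}), this yields
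\[
\Isl-\Isc\ge\epsilon^m\sum_{l\ne0}Q(r_l)+o(\epsilon^m),
\]
which is (\ref{eq:slfalse}). For the taps $(1,1)$ the sum is $2Q(1)>0$.

For square $M^2$-QAM, invariance under multiplication by $j$ gives $d_{pq}=0$ unless $4$ divides $p-q$. A direct computation gives
\[
d_{22}=d_{40}=d_{04}=d,\qquad d=-\frac35\,\frac{M^2+1}{M^2-1}.
\]
Thus $m=4$ and
\[
Q(r)=\frac{d^2}{24}\big(3|r|^4+\operatorname{Re}r^4\big)\ge\frac{d^2}{12}|r|^4 .
\]
The $r_l$ are the Fourier coefficients of $S$, so a channel that is not flat has $r_l\ne0$ for some $l\ne0$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:slfixed}}
\begin{IEEEproof}
We use the decision-feedback equalizer designed for inputs of power $1/\beta$. Assume $S\not\equiv0$, and let $\gamma=\exp\av{\log(\beta+S)}-\beta>0$. Spectral factorization gives $\beta+S=|F|^2$, where
\[
F(\theta)=\sum_{k\ge0}f_ke^{-jk\theta},\qquad \frac1{F(\theta)}=\sum_{k\ge0}c_ke^{-jk\theta},\qquad f_0=\frac1{c_0}=\sqrt{\beta+\gamma},
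\]
and both series converge absolutely.

Filter the channel output by $\bar H/\bar F$. The response to the input is $S/\bar F=F-\beta/\bar F$. Take the output at time $0$, subtract $\sum_{k\ge1}f_kx_{-k}$, and multiply by $f_0/\sqrt\gamma$. Since $f_0-\beta/f_0=\gamma/f_0$, the result is
\[
z=\sqrt\gamma\,x_0+w,\qquad w=\frac{f_0}{\sqrt\gamma}\Big(\tilde n-\beta\sum_{k\ge1}\bar c_kx_k\Big),
\]
where $\tilde n$ is proper Gaussian with variance $\av{S/(\beta+S)}$ and is independent of the inputs. As $x_0$ is independent of the past inputs, (\ref{eq:isc}) gives $\Isc\ge I(x_0;z)$.

Let $w'$ be obtained from $w$ by replacing each $x_k$ with $g_k/\sqrt\beta$, for i.i.d.\ standard complex Gaussian $g_k$. By Parseval's identity,
\[
\E|w'|^2=\frac{f_0^2}{\gamma}\left(\av{\frac S{\beta+S}}+\av{\frac\beta{\beta+S}}-\frac\beta{f_0^2}\right)=1 .
\]
So $w'$ is a standard complex Gaussian.

Let $x'$ be an independent copy of $x$. The auxiliary-channel bound \cite{arnold} states that
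\[
I(x_0;z)\ge\E\log\frac{q(z|x_0)}{\E_{x'}q(z|x')}
\]
for any positive conditional density $q$, with equality for the true channel. Choosing $q(z|x)=\pi^{-1}e^{-|z-\sqrt\gamma x|^2}$ gives $I(x_0;z)\ge-\E\Lambda(x_0,w)$, where
\[
\Lambda(x,w)=\log\E_{x'}\exp\big(-\gamma|x-x'|^2-2\sqrt\gamma\operatorname{Re}[\bar w(x-x')]\big).
\]
By the equality case, $-\E\Lambda(x_0,w')=I_x(\gamma)$.

The function $\Lambda$ is convex in $w$. By the hypothesis, replacing one $x_k$ by $g_k/\sqrt\beta$ cannot decrease its expectation. It is also uniformly Lipschitz in $w$, because $x$ is bounded. We may therefore replace $x_1,x_2,\dots$ in turn and pass to the limit. This gives $\E\Lambda(x_0,w)\le\E\Lambda(x_0,w')$, and so $\Isc\ge I_x(\gamma)$. The second inequality in (\ref{eq:slfixed}) follows from
\[
\gamma=\beta\big(\exp\av{\log(1+S/\beta)}-1\big)\ge\beta\,\SNR .
\]

It remains to verify the hypothesis for QAM. The real and imaginary parts are independent and can be replaced one at a time, so it suffices to treat PAM. Let $V$ be uniform on $\{-M+1,-M+3,\dots,M-1\}$, let $U$ be uniform on $[-M,M]$, and let $Z,Z'$ be independent real standard Gaussians. The variable $V$ has the law of the conditional mean of $U$ given its cell of length 2. By Jensen's inequality, $U$ dominates $V$ in the convex order.

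We claim that $M\sqrt{\pi/8}\,Z$ dominates $U$. For zero-mean real variables, domination is equivalent to the corresponding inequality between the integrals of the quantile functions over $[u,1]$, for all $u\in(0,1)$ \cite[Section 3.A]{ss}. Write $u=\Pr(Z\le a)$. The two integrals are $Mu(1-u)$ for $U$ and $\frac M4e^{-a^2/2}$ for the Gaussian. The claim follows from
\[
4u(1-u)=1-\Pr\big(|Z|\le|a|,\,|Z'|\le|a|\big)\le\Pr\big(Z^2+(Z')^2>a^2\big)=e^{-a^2/2}.
\]
We may thus take $\beta$ to be the ratio of the variances, $\frac{(M^2-1)/3}{\pi M^2/8}=\frac8{3\pi}(1-M^{-2})$.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

\subsection{Minimum and maximum difference between $\Isc$ and $\Iofdm$}

For a finite-alphabet input the minimum difference is zero, and it is attained only by flat channels. Near a flat channel, the bound $\Gamma$ has the correct order. Indeed, for $S=\gamma+\delta\cos\theta$ and $\delta\to0$, continuity of $\nu_x$ gives $\Gamma\sim\nu_x(\gamma)\delta^2/(4\gamma)$. In the other direction, revealing all inputs but $x_0$ in (\ref{eq:isc}) gives
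\[
\Isc-\Iofdm\le I_x(\av S)-\av{I_x(S)}=O(\delta^2).
\]

At the other extreme, \cite{csw} shows that $\Isl-\Iofdm$ can approach the input entropy. Theorem~\ref{thm:slfixed} gives the same conclusion for the true rate.

\begin{cor}
For square $M^2$-QAM, the supremum of $\Isc-\Iofdm$ over all ISI channels is $\log M^2$.
\end{cor}
\begin{IEEEproof}
The difference is at most the input entropy $\log M^2$. Take $H(\theta)=e^{\sqrt K}\big((1+e^{-j\theta})/2\big)^K$ and let $K\to\infty$. Then $S(\theta)\to0$ for $0<|\theta|\le\pi$, so $\Iofdm\to0$ by bounded convergence. For $|\theta|\le K^{-1/4}$ we have $\cos(\theta/2)\ge e^{-\theta^2/4}$, and hence $\log S\ge\sqrt K$. Thus $\av{\log(1+S)}\ge K^{1/4}/\pi$, and (\ref{eq:slfixed}) gives $\Isc\to\log M^2$.
\end{IEEEproof}

\subsection{Scope of the results}

Theorem~\ref{thm:main} does not extend to several transmit antennas. Let two independent QPSK streams be received as $y_k=\sqrt\gamma(x_k+x'_{k-1})+n_k$. The SC rate is at most the entropy of $x+x'$, which is 3 bits. In OFDM, subcarrier $\theta$ carries $x+e^{-j\theta}x'$, which takes 16 distinct values for all but finitely many $\theta$. The OFDM rate therefore tends to 4 bits as $\gamma\to\infty$.

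Theorem~\ref{thm:slfalse} concerns low SNR, where the violation that it guarantees is very small. It is consistent with the numerical accuracy of $\Isl$ and with the high-SNR result of \cite{cs}. We have not determined the range of SNR in which $\Isc\ge\Isl$ holds, nor the largest $\beta$ for which (\ref{eq:slfixed}) holds on all channels. Theorem~\ref{thm:slfalse} shows only that $\beta=1$ is impossible.

\section{Conclusion}\label{sec:conc}

For i.i.d.\ inputs, OFDM never achieves a higher rate than single-carrier modulation. For a finite constellation it achieves a strictly lower rate whenever the channel is not flat. This is the conclusion suggested by \cite{fpfr} and \cite{csw}, and it holds even though the Shamai-Laroia approximation is not a lower bound on the single-carrier rate. Its source is a general property of linear Gaussian channels: for given singular values, independent and identically distributed inputs convey the least information when they are aligned with the singular vectors.

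\appendices

\section{Proof of Lemma~\ref{lem:nu}}\label{app:nu}

The error $x-\hat x$ is orthogonal to $u=\sqrt tx+n$, to $\hat x$, and to their conjugates. Since $\E[x\bar n]=0$,
\[
\E[\hat x\bar n]=-\E[(x-\hat x)\bar n]=\sqrt t\,\E[(x-\hat x)\bar x]=\sqrt t\,\mmse_x(t).
\]
In the same way, $\E[\hat xn]=\sqrt t\,\E[(x-\hat x)x]=\sqrt t\,\pmse_x(t)$.

The variables $n$ and $\bar n$ are orthonormal, and they are orthogonal to all functions of $x$. Hence
\[
\nu_x(t)=\E\big|\hat x-\E[\hat x\mid x]-\sqrt t\,\mmse_x(t)\,n-\sqrt t\,\pmse_x(t)\,\bar n\big|^2\ge0 .
\]
From (\ref{eq:nu}) we also have $\nu_x(t)\le\E|\hat x|^2\le1$.

Suppose that $\nu_x(t)=0$. By Fubini's theorem there is a point $a$ such that $n\mapsto\eta_t(\sqrt ta+n)$ agrees almost everywhere with a real-affine function. Since $\eta_t$ is continuous, it is real-affine. The density $p(u)=\pi^{-1}\E e^{-|u-\sqrt tx|^2}$ is smooth and positive, and it satisfies
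\[
\frac{\partial\log p}{\partial\bar u}=\sqrt t\,\eta_t(u)-u .
\]
So $\log p$ is a quadratic polynomial in the real and imaginary parts of $u$, and $u$ is Gaussian. Dividing its characteristic function by that of $n$ shows that $x$ is Gaussian.

\section{Proof of Lemma~\ref{lem:div}}\label{app:div}

Let $\delta=\sqrt\epsilon$. The density of $\delta\bv z+\bv n$ relative to that of $\bv n$ is
\[
f_\delta(\bv y)=\E\exp\big(2\delta\operatorname{Re}\bv y^*\bv z-\delta^2\|\bv z\|^2\big).
\]
Define $\tilde f_\delta$ likewise from $\bv z'$. With $\psi(u)=u\log u-u+1$, the relative entropy equals
\begin{equation}
\E\Big[\tilde f_\delta(\bv n)\,\psi\big(f_\delta(\bv n)/\tilde f_\delta(\bv n)\big)\Big].\label{eq:psi}
\end{equation}
Recall that $0\le\psi(u)\le(u-1)^2$, and that $\psi(u)\sim(u-1)^2/2$ as $u\to1$.

By (\ref{eq:gen}), the Taylor coefficients of $f_\delta-\tilde f_\delta$ at $\delta=0$ vanish below order $m$. The coefficient of order $m$ is the real polynomial
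\[
\Pi(\bv y)=\sum_{|\alpha|+|\alpha'|=m}\frac{\E[\bar{\bv z}^{\alpha}\bv z^{\alpha'}]-\E[(\bar{\bv z}')^{\alpha}(\bv z')^{\alpha'}]}{\sqrt{\alpha!\,\alpha'!}}\prod_ie_{\alpha_i\alpha'_i}(y_i),
\]
where $\alpha$ and $\alpha'$ are multi-indices. A multi-index $\alpha$ of size $p$ corresponds to $p!/\alpha!$ ordered tuples, so orthonormality gives
\[
\E\,\Pi(\bv n)^2=\sum_{p+q=m}\frac{\|\Delta_{pq}\|^2}{p!\,q!}.
\]
Since $\tilde f_\delta\to1$, the integrand of (\ref{eq:psi}) divided by $\delta^{2m}$ converges pointwise to $\Pi^2/2$.

To justify the differentiation and the limit, note that for $|\delta|\le1$ and $i\le m$,
\[
\Big|\partial_\delta^{\,i}\exp\big(2\delta\operatorname{Re}\bv y^*\bv z-\delta^2\|\bv z\|^2\big)\Big|
\le C(1+\|\bv y\|+\|\bv z\|)^{2m}e^{\|\bv y\|^2/8+8\delta^2\|\bv z\|^2}.
\]
The same holds for $\bv z'$. For $8\delta^2\le c/2$, Taylor's theorem therefore gives
\[
|f_\delta-\tilde f_\delta|\le C'\delta^m(1+\|\bv y\|)^{2m}e^{\|\bv y\|^2/8}.
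\]
The means of $\bv z'$ and $\|\bv z'\|^2$ are finite, so Jensen's inequality gives $\tilde f_\delta\ge C''e^{-\|\bv y\|^2/8}$ with $C''>0$. The normalized integrand is thus at most a constant times $(1+\|\bv y\|)^{4m}e^{3\|\bv y\|^2/8}$. This is integrable against $e^{-\|\bv y\|^2}$, and dominated convergence completes the proof.

\end{document}
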